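\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst,url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lm}{\varprojlim}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Inverse limits of injectives]%
{A short proof that every module is an inverse limit of injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Bergman's theorem that every module is the
intersection of a downward directed family of injective submodules of
an injective module.
The proof uses only the definition of injectivity, the existence of
enough injectives, and the injectivity of their direct products.
It produces a countable chain, and is valid in any Grothendieck
category.

The companion theorem on surjective systems is also proved, with one
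step shortened.
\end{abstract}
\maketitle

Every module is the kernel of a homomorphism $f:M\to N$ between
injective modules.
How much more must one know to turn this kernel into a directed
intersection of injectives?

Bergman \cite[Theorem~2]{GB} showed that it can always be done.
His proof uses products with supports bounded by a regular cardinal
that depends on the ring.
Zhang \cite[Theorem~B]{CZ} recently obtained a countable chain, using
modules coinduced from direct sums of divisible abelian groups.
We shall see in Theorem~\ref{T.chain} that neither device is needed.
One can work in the ordinary product $M\times N\times N\times\cdots,$
because the injectivity of $N$ provides a way of adding up infinitely
many of its elements.

In \S\ref{S.main} we give this proof, compare it with the earlier ones,
and then treat surjective connecting maps.
In \S\ref{S.gen} we note two other settings to which the proof applies.

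Rings will be associative with $1,$ and modules will be unital left
modules.

\section{Main results}\label{S.main}

We take as known that a direct product of injective modules is
injective, and that every module embeds in an injective module
\cite[Proposition~I.3.1, Theorem~I.3.3]{C+E}.

\begin{theorem}[{cf.\ \cite[Theorem~2]{GB}, \cite[Theorem~B]{CZ}}]\label{T.chain}
Every module $A$ over a ring $R$ is the intersection of a chain
$P_1\supseteq P_2\supseteq\cdots$ of injective submodules of an
injective module.
In particular, $A$ is an inverse limit of injective modules with
one-to-one connecting maps.
\end{theorem}

\begin{proof}
Embedding $A$ in an injective module $M,$ and $M/A$ in an injective
module $N,$ we get a map $f:M\to N$ with kernel $A.$
Form the injective module
\[
E\ =\ M\times N_1\times N_2\times\cdots,
\]
where each $N_i$ is a copy of $N,$ and regard the factors as submodules
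of $E.$
The formula
\begin{equation}\label{d.g}
g(x_0,x_1,x_2,\dots)\ =\ f(x_0)+x_1+x_2+\cdots
\end{equation}
defines a homomorphism into $N$ on the submodule of sequences of finite
support.
Since $N$ is injective, we may extend it to a homomorphism $g:E\to N.$
For $n\geq 1,$ put
\[
E_n\ =\ M\times N_n\times N_{n+1}\times\cdots\ \subseteq\ E,
\qquad P_n\ =\ E_n\cap\ker g.
\]

As $g$ maps $N_n$ isomorphically onto $N,$ we have $E_n=P_n\oplus N_n.$
So $P_n\cong E_n/N_n\cong E$ is injective.
The $E_n$ form a descending chain with intersection $M,$ so the $P_n$
form a descending chain with intersection $M\cap\ker g=\ker f=A.$
\end{proof}

Let us see where the saving comes from.
In both earlier proofs, the submodules are cut out by requiring more
and more of the coordinates $x_i$ to equal $f(x_0).$
To conclude in the limit that $f(x_0)=0,$ one must work in a submodule
of a power of $N$ that contains the elements of finite support, contains
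no nonzero constant element, and is nevertheless injective.
Bergman takes the elements with support of cardinality $<\kappa,$ for a
large regular cardinal $\kappa,$ and proves injectivity by Baer's
criterion and a count of generators of left ideals \cite[Lemma~1]{GB}.
Zhang arranges that $N=\Hom_\Z(R,D)$ with $D$ a divisible group, takes
the submodule $\Hom_\Z(R,\,\bigoplus_\omega D),$ and gets injectivity by
adjunction from that of divisible groups.
(His chain has the further feature, not claimed here, that it consists
of the images of the powers of one endomorphism.)
In the proof above, the coordinates are instead required to equal $0,$
and the value $f(x_0)$ is remembered by the single equation $g(x)=0.$
There are then no constant sequences to exclude, so there is no
auxiliary module to construct and prove injective.

The ingredients are not new.
An equation like $g(x)=0$ is used, on direct sums, in Bergman's proof of
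the surjective version \cite[Theorem~4]{GB}.
The tails of $\bigoplus_\omega N,$ each mapped onto $N$ by summation,
are a standard example of the inexactness of inverse limits.
Extending summation from the direct sum to the direct product is
familiar from Jensen and Lenzing's criterion for pure-injectivity
\cite[Theorem~7.1]{J+L}, and Positselski and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite[\S\S2--3]{P+S} use such infinite sums,
and systems of tails, to study exactness of limits.
I have not seen this extension applied to the present theorem.

We turn to surjective connecting maps.
Here the construction will be Bergman's, with the standard sets of
injections also used in \cite{CZ}, and only the proof of the next lemma
differs.
In \cite{GB} and \cite{CZ} one shows, after Higman and Stone, that the
sizes of certain supports stabilize, deduces that the supports are
eventually connected by bijections, and appeals to the emptiness of an
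inverse limit of sets.
One use of the pigeonhole principle will replace these steps.

For each countable ordinal $\alpha,$ let $S_\alpha$ be the set of
one-to-one maps $\alpha\to\omega$ that omit infinitely many values.
For $\alpha\leq\beta<\omega_1,$ restriction $S_\beta\to S_\alpha$ is
onto: given $s\in S_\alpha,$ divide the values it omits into two
infinite sets, and map the countable set $\beta\setminus\alpha$
one-to-one into the first.

\begin{lemma}[{cf.\ \cite[\S3]{H+S}, \cite[Lemma~3]{GB}}]\label{L.zero}
Given a module $N,$ let $Q_\alpha=\bigoplus_{S_\alpha}N,$ and for
$\alpha\leq\beta<\omega_1$ let
$\varphi_{\alpha\beta}:Q_\beta\to Q_\alpha$ carry the summand indexed by
$t$ identically to the summand indexed by $t|_\alpha.$
Then $Q_0=N,$ each $\varphi_{\alpha\beta}$ is a split surjection, and
$\lm Q_\alpha=0.$
\end{lemma}

\begin{proof}
The set $S_0$ has one element, and any section of $S_\beta\to S_\alpha$
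induces a section of $\varphi_{\alpha\beta}.$
This gives the first two assertions.

Suppose $(y_\alpha)\in\lm Q_\alpha$ has $y_\gamma\neq 0.$
For each $\alpha\geq\gamma$ we then have $y_{\alpha+1}\neq 0;$ choose
$s_\alpha\in S_{\alpha+1}$ in its support.
There are uncountably many such $\alpha,$ so $s_\alpha(\alpha)$ takes
the same value $n\in\omega$ at infinitely many distinct ordinals
$\alpha_1,\alpha_2,\dots\,.$
Take $\beta<\omega_1$ greater than all of these.
Since $y_\beta$ maps to $y_{\alpha_k+1},$ each $s_{\alpha_k}$ is the
restriction of some $t_k$ in the support of $y_\beta.$
The $t_k$ are distinct, because $t_k^{-1}(n)=\{\alpha_k\}.$
This contradicts the finiteness of that support.
\end{proof}

Recall that over a left Noetherian ring, direct sums of injective
modules are injective \cite[Proposition~2.1]{EM}.

\begin{theorem}[{\cite[Theorem~4]{GB}}]\label{T.onto}
Every module $A$ over a left Noetherian ring $R$ is the inverse limit of
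an $\omega_1$-indexed system of injective modules with surjective
connecting maps.
\end{theorem}

\begin{proof}
Take $f:M\to N$ as in the proof of Theorem~\ref{T.chain}, and $Q_\alpha$
as in Lemma~\ref{L.zero}.
Let $P_\alpha$ be the kernel of
\[
g_\alpha:M\oplus Q_\alpha\to N,\qquad
g_\alpha(x,y)\ =\ f(x)+\varphi_{0\alpha}(y).
\]
Since $\varphi_{0\alpha}$ is a split surjection, so is $g_\alpha.$
Hence $P_\alpha$ is a direct summand of the injective module
$M\oplus Q_\alpha,$ and is injective.
For $\alpha\leq\beta$ we have
$g_\beta=g_\alpha\circ(\mathrm{id}_M\oplus\varphi_{\alpha\beta}),$ so
$P_\beta$ is the full preimage of $P_\alpha$ under the surjection
$\mathrm{id}_M\oplus\varphi_{\alpha\beta},$ and therefore maps onto
$P_\alpha.$
By the lemma, the compatible families in the modules $M\oplus Q_\alpha$
are the constant families $(x,0).$
Such a family lies in the $P_\alpha$ exactly when $f(x)=0,$ so
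$\lm P_\alpha\cong A.$
\end{proof}

(Zhang \cite[Theorem~A]{CZ} removes the Noetherian hypothesis as
follows.
Embed the group $M/A$ in a divisible group $D,$ so that the module $M/A$
embeds in $N=\Hom_\Z(R,D).$
Apply the lemma to the $\Z$-module $D,$ and then apply $\Hom_\Z(R,-).$
This functor takes divisible groups to injective $R$-modules, and
respects inverse limits and split surjections.
So the above proof works over any ring with
$Q_\alpha=\Hom_\Z(R,\,\bigoplus_{S_\alpha}D).)$

\section{Other modules, and other categories}\label{S.gen}

To construct the chain in Theorem~\ref{T.chain} from $f,$ we needed
nothing about $M,$ and about $N$ only that~(\ref{d.g}) could be
extended.
By \cite[Theorem~7.1]{J+L}, a module $N$ is pure-injective if and only
if, for every set $I,$ the summation map $\bigoplus_I N\to N$ extends to
$N^I.$
This leads to the first part of

\begin{corollary}[to the proof of Theorem~\ref{T.chain}]\label{C.gen}
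\textup{(a)} Let $f:M\to N$ be a homomorphism of modules, with $N$
pure-injective.
Then $\ker f$ is the intersection of a descending sequence of direct
summands of $M\times N^\omega,$ each isomorphic to $M\times N^\omega.$

\textup{(b)} Every object of a Grothendieck category is the intersection
of a descending sequence of injective subobjects of an injective object.
\end{corollary}

\begin{proof}
For (a), let $\sigma:N^\omega\to N$ extend summation, and put
$g(x)=f(x_0)+\sigma(x_1,x_2,\dots).$
As before, $E_n=P_n\oplus N_n,$ $P_n\cong E,$ and
$\bigcap_n P_n=\ker f.$
Since $E_n$ is a direct summand of $E,$ so is $P_n.$

For (b), recall that a Grothendieck category has products and enough
injectives \cite[\S X.4]{BS}, and that the canonical morphism from a
coproduct to the corresponding product is monic
\cite[Corollary~III.1.3]{BM}.
So we may form $f$ and $E$ as before, and extend
$(f,\mathrm{id},\mathrm{id},\dots):M\oplus\bigoplus_i N_i\to N$ to a
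morphism $g:E\to N.$
The subobject $E_n$ is the common kernel of the projections of $E$ to
$N_1,\dots,N_{n-1},$ so $\bigcap_n E_n=M.$
The last paragraph of the proof of Theorem~\ref{T.chain} now applies
unchanged.
\end{proof}

Thus, when $N$ is pure-injective, the closure under $\kappa$-restricted
products assumed in \cite[Corollary~11(a)]{GB} can be replaced by
closure under countable products.
That every object of a Grothendieck category is an inverse limit of some
system of injectives was already known; see \cite[2.9]{IB} and the
reference given there.

\begin{thebibliography}{10}

\bibitem{GB} G.~M. Bergman,
\emph{Every module is an inverse limit of injectives},
Proc. Amer. Math. Soc. \textbf{141} (2013), 1177--1183.
arXiv:1104.3173.

\bibitem{IB} I.~Bird,
\emph{Definable functors and Brown--Adams representability},
preprint, 2026. arXiv:2601.09443.

\bibitem{C+E} H.~Cartan and S.~Eilenberg,
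\emph{Homological Algebra},
Princeton University Press, 1956.

\bibitem{H+S} G.~Higman and A.~H. Stone,
\emph{On inverse systems with trivial limits},
J. London Math. Soc. \textbf{29} (1954), 233--236.

\bibitem{J+L} C.~U. Jensen and H.~Lenzing,
\emph{Model Theoretic Algebra, with Particular Emphasis on Fields,
Rings, Modules},
Gordon and Breach, 1989.

\bibitem{EM} E.~Matlis,
\emph{Injective modules over Noetherian rings},
Pacific J. Math. \textbf{8} (1958), 511--528.

\bibitem{BM} B.~Mitchell,
\emph{Theory of Categories},
Academic Press, 1965.

\bibitem{P+S} L.~Positselski and J.~\v{S}\v{t}ov\'{\i}\v{c}ek,
\emph{Exactness of direct limits for abelian categories with an
injective cogenerator},
arXiv:1805.05156.

\bibitem{BS} B.~Stenstr\"om,
\emph{Rings of Quotients},
Springer, 1975.

\bibitem{CZ} C.~Zhang,
\emph{A note on inverse limits of injective modules},
preprint, 2026. arXiv:2609.36089.

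\end{thebibliography}

\end{document}
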